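\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ccc}{\widehat{C}^{\textnormal{cc}}_n}
\newcommand{\Ccv}{\widehat{C}^{\textnormal{CV+}}_n}

\title{The factor of two in the coverage guarantee for $K$-fold CV+\\ and cross-conformal prediction is not tight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a prediction interval is calibrated by $K$-fold cross-validation, how far can its coverage fall below the nominal level $1-\alpha$? The assumption-free guarantees for CV+ and cross-conformal prediction allow a miscoverage rate of $2\alpha$. This factor of two is asymptotically attained by the leave-one-out version of these methods, and it cannot be improved for an average of arbitrary p-values. We show that for i.i.d.\ data and a fixed number of folds it can always be improved, with no assumption on the distribution and none on the algorithm beyond symmetry. As the sample size grows, the worst-case factor is exactly $3/2$ for two folds, is strictly below $2$ for every $K$, and equals $2-(1+o(1))\sqrt{(\log K)/K}$ for large $K$. The proof uses a variant of the block-stability notion of \citet{LB}. An algorithm that comes close to $2\alpha$ must be completely unstable when one fold is replaced, and this instability produces fluctuations that keep it away from $2\alpha$.
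\end{abstract}

\section{Introduction}\label{sec:intro}
Cross-validation is a standard way to calibrate a prediction interval without setting data aside. Let $(X_1,Y_1),\dots,(X_{n+1},Y_{n+1})$ be i.i.d.\ from a distribution $P$ on $\mathcal X\times\mathbb R$, and divide the first $n$ points into $K$ folds of size $m=n/K$. Cross-conformal prediction \citep{Vovk15} and CV+ \citep{BCRT} run a regression algorithm $\cA$ once with each fold held out, and combine the held-out residuals into a set $\widehat C_n(X_{n+1})$ with target miscoverage $\alpha$. For every $P$ and $\cA$, both methods satisfy
\begin{equation}\label{eq:known}
\PP\{Y_{n+1}\notin\widehat C_n(X_{n+1})\}\le 2a,\qquad\text{where}\quad a=\alpha+(1-\alpha)\frac{K-1}{n+K}
\end{equation}
\citep{VNMG,VW,BCRT}. In applications $K$ is usually $5$ or $10$, so $a\approx\alpha$, and the gap between the target and the guarantee is the factor of two.

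To ask whether this factor is real, fix $\alpha\in(0,1/2)$ and $K\ge2$, and define the \emph{worst-case factor}
\begin{equation}\label{eq:cK}
c_K(\alpha)=\limsup_{m\to\infty}\ \sup_{\cA,P}\ \frac1\alpha\,\PP\{Y_{n+1}\notin\Ccv(X_{n+1})\}.
\end{equation}
The supremum is over all feature spaces, distributions and symmetric algorithms, which may change with $m$. By \eqref{eq:known}, $c_K(\alpha)\le2$. The question is whether equality holds.

\subsection{Prior results}
\citet{BCRT} asked this question for the jackknife+, which is the case $K=n$. They showed that the factor is real there, by constructing an i.i.d.\ example with miscoverage at least $2\alpha-6\sqrt{(\log n)/n}$. That example does not address a fixed number of folds.

The proof of \eqref{eq:known} averages $K$ fold-wise p-values. For such an average the factor of two is sharp for every $K\ge2$ \citep{Rus,VW}, even when the p-values are exchangeable \citep{CK}. A second bound for CV+, due to \citet{BCRT}, is $2\alpha+(1-K/n)/(K+1)$, and the training-conditional bound of \citet{BB} is $2\alpha+o(1)$. Both have the same leading term. To our knowledge, no assumption-free bound with a leading constant below two was known for any $K$, and no i.i.d.\ example was known to attain two with $K$ fixed.

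\subsection{Our contributions}
We show that the factor of two is not tight for any fixed $K$, and we find the sharp rate at which it is approached:
\[
c_2(\alpha)=\frac32,\qquad c_K(\alpha)<2\ \text{ for all }K,\qquad c_K(\alpha)=2-(1+o(1))\sqrt{\frac{\log K}{K}}\ \text{ as }K\to\infty .
\]
The upper bounds are finite-sample statements about the unmodified methods. The last one replaces the constant $2$ in \eqref{eq:known} by $2-(1-\eta)\sqrt{(\log K)/K}$, for any $\eta>0$, once $K$ and $am$ exceed a constant depending only on $\eta$. We do not determine $c_K(\alpha)$ exactly for any fixed $K\ge3$.

The proof has parallels with the work of \citet{LB}. They measure the stability of an algorithm under the replacement of a whole block of $m$ points, and they compare a predictive method to an oracle that treats a larger set of points symmetrically. Under a stability assumption, the method is close to the oracle. We use two analogous objects with no such assumption. We show that near-worst-case behavior forces the method to be far from the oracle, and that this distance is itself a source of miscoverage reduction.

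\subsection{Organization of paper}
Section~\ref{sec:background} defines the methods and our measure of stability. Section~\ref{sec:main} states the upper and lower bounds, and Section~\ref{sec:scope} examines their scope. Section~\ref{sec:proofs} proves the main theorems, and Section~\ref{sec:discussion} lists open questions. Supporting proofs are in the Appendix.

\section{Background}\label{sec:background}

\subsection{Cross-conformal prediction and CV+}
For a set $T$ of indices, let $\widehat\mu_T$ be the regression function that $\cA$ fits to $\{(X_i,Y_i)\}_{i\in T}$. We assume throughout that $\cA$ is measurable and symmetric, so that $\widehat\mu_T$ does not depend on the order of the points. Let $I_1,\dots,I_K$ be the folds, let $T_k=[n]\setminus I_k$, and let $k(i)$ be the fold containing $i$. Write $R_i=|Y_i-\widehat\mu_{T_{k(i)}}(X_i)|$ for the held-out residuals.

The cross-conformal set is
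\[
\Ccc(x)=\Big\{y:\ 1+\sum_{i=1}^n\one\{R_i\ge|y-\widehat\mu_{T_{k(i)}}(x)|\}>\alpha(n+1)\Big\}.
\]
The CV+ interval $\Ccv(x)$ runs from the $\lfloor\alpha(n+1)\rfloor$th smallest of the numbers $\widehat\mu_{T_{k(i)}}(x)-R_i$ to the $\lfloor\alpha(n+1)\rfloor$th largest of the numbers $\widehat\mu_{T_{k(i)}}(x)+R_i$. It is all of $\mathbb R$ if $\alpha(n+1)<1$.

Since $\Ccc(x)\subseteq\Ccv(x)$, we prove upper bounds on miscoverage for $\Ccc$ and lower bounds for $\Ccv$. Every result then applies to both methods. The upper bounds hold, with the same proofs, for any symmetrically trained nonconformity score in place of the absolute residual.

\subsection{Stability under block replacement}
\citet{LB} define $m$-swap-stability as the expected change in a prediction when $m$ training points are replaced by fresh ones. We need a scale-free version, which applies to the p-value of the test point.

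Attach independent tie-breakers $\tau_i\sim\mathrm{Unif}[0,1]$ to the data, and put $Z_i=(X_i,Y_i,\tau_i)$. Write $i\succ_T j$ if $(|Y_i-\widehat\mu_T(X_i)|,\tau_i)$ exceeds $(|Y_j-\widehat\mu_T(X_j)|,\tau_j)$ in lexicographic order. With $Z_0$ a further independent copy, the \emph{population p-value} of the test point is
\[
p(T)=\PP\{0\succ_T n+1\mid (Z_i)_{i\in T},\,Z_{n+1}\},\qquad T\subseteq[n].
\]
It is uniform on $[0,1]$. For $a\le1/2$ as in \eqref{eq:known}, define
\[
\psi(u)=(1-u/a)\,\one\{u<2a\}.
\]
Then $|\psi|\le1$. At a uniform argument, $\psi$ has mean $0$, mean absolute value $a$, and second moment $2a/3$.

\begin{definition}[Swap correlation]
For $0\le j\le m$, let $T,T'\subseteq[n]$ have size $n-m$, with $|T\setminus T'|=j$. The \emph{$j$-swap correlation} is
\[
\kappa_j=\frac{3}{2a}\,\EE\big[\psi(p(T))\,\psi(p(T'))\big].
\]
\end{definition}

The two factors are conditionally i.i.d.\ given $Z_{n+1}$ and $(Z_i)_{i\in T\cap T'}$, so $0\le\kappa_j\le1$. An algorithm that ignores its training data has $\kappa_j=1$. A value near $0$ means that replacing $j$ points destroys the ranking of the most extreme test points.

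\section{Main results}\label{sec:main}

\subsection{Upper bounds}
Our first bound holds for every number of folds.

\begin{theorem}[Any number of folds]\label{thm:all}
Fix any $P$, any symmetric $\cA$ and any $K\ge2$. If $a\le1/2$ and $am\ge1$, then
\[
\PP\{Y_{n+1}\notin\Ccc(X_{n+1})\}\le\left[2-\frac18\left(\sqrt{\frac23\Big(\kappa_m+\frac{1-\kappa_m}{K}\Big)}-\frac{4}{(am)^{1/4}}\right)_+^4\right]a .
\]
\end{theorem}

The bound is weakest at $\kappa_m=0$, where the bracket tends to $2-1/(18K^2)$ as $m\to\infty$. If $\kappa_m$ stays bounded away from zero, the improvement does not vanish as $K$ grows.

For large $K$ the assumption-free improvement is much greater than $K^{-2}$.

\begin{theorem}[Many folds]\label{thm:many}
For every $\eta>0$ there is a constant $C_\eta$ with the following property. If $K\ge C_\eta$, $am\ge C_\eta$ and $a\le1/2$, then for any $P$ and any symmetric $\cA$,
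\[
\PP\{Y_{n+1}\notin\Ccc(X_{n+1})\}\le\left(2-(1-\eta)\sqrt{\frac{\log K}{K}}\right)a .
\]
\end{theorem}

The theorem places no restriction on the relative sizes of $K$ and $m$. Since $a-\alpha\le1/m$, for fixed $\alpha$ and large $K$ the bound is below $2\alpha$ whenever $K\le n^{2/3}$.

With two folds we can identify the constant exactly.

\begin{theorem}[Two folds]\label{thm:two}
If $K=2$, then for any $P$ and any symmetric $\cA$,
\[
\PP\{Y_{n+1}\notin\Ccc(X_{n+1})\}\le\tfrac32\,a+\tfrac52\,m^{-1/3}.
\]
\end{theorem}

\subsubsection{Preview of the proof technique}
Miscoverage requires the average of the $K$ fold-wise p-values to be at most $a$. To approach $2a$, the individual p-values of the miscovered points must fill the range $[0,2a]$ while their average stays pinned near $a$. We show that this forces $\kappa_m\approx0$.

Next we group the folds in pairs, and define an oracle by averaging over all ways of splitting each pair into two folds. Because $\kappa_m\approx0$, the oracle retains almost none of the variation of the p-values around $a$. By symmetry of $\cA$, re-splitting one pair does not affect the other folds. The deviations from the oracle are therefore independent across pairs, and the average p-value fluctuates by about $\sigma/\sqrt K$, where $\sigma$ is the spread of the individual p-values. The best response to these fluctuations is a safety margin of $\sigma\sqrt{(\log K)/K}$, and this margin is the term in Theorem~\ref{thm:many}.

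\subsection{Lower bounds}
One family of examples matches both Theorem~\ref{thm:many} and Theorem~\ref{thm:two}.

\begin{theorem}[Worst-case examples]\label{thm:lower}
Fix $K\ge2$ and $\alpha,q\in(0,1/2)$. There are a distribution $P$ and a symmetric algorithm $\cA$, not depending on $m$, such that
\[
\liminf_{m\to\infty}\PP\{Y_{n+1}\notin\Ccv(X_{n+1})\}\ge\frac{\alpha}{1-q}\,\PP\{\Bin(K,q)<K(1-q)\}.
\]
\end{theorem}

Letting $q\uparrow2/5$ gives $c_5(\alpha)\ge1.52$ and $c_{10}(\alpha)\ge1.57$. Substantial undercoverage is thus possible with i.i.d.\ data at the numbers of folds used in practice.

\subsection{An asymptotic view}
These bounds together answer the question posed in Section~\ref{sec:intro}.

\begin{theorem}[The worst-case factor]\label{thm:asymp}
For every $\alpha\in(0,1/2)$, we have $c_2(\alpha)=3/2$, and for every $K\ge2$,
\[
2-\sqrt{\frac{\log K}{K}}-\frac2{\sqrt K}\ \le\ c_K(\alpha)\ \le\ 2-\frac1{18K^2}.
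\]
Moreover, uniformly in $\alpha$,
\[
\lim_{K\to\infty}\ \big(2-c_K(\alpha)\big)\sqrt{\frac{K}{\log K}}=1 .
\]
\end{theorem}

\subsection{Related literature}
Under stability assumptions, cross-validation intervals have asymptotic coverage $1-\alpha$; see \citet{BCRT}, \citet{ALS} and \citet{Lei}. The assumption-free theory is presented in \citet[Section 6.2]{ABB}, and has recently been revisited through p*-values \citep{Pstar}. \citet{GR} use randomization and the exchangeability of the fold-wise p-values to build smaller sets with the same $1-2\alpha$ guarantee. Their work changes the method, whereas ours changes the guarantee.

\citet{Lin} observed that the averaged p-value of an unstable algorithm can behave like an average of independent uniform variables. Our argument makes a conditional form of this observation rigorous. The example behind Theorem~\ref{thm:lower} combines the reflection coupling that is extremal for averages of p-values \citep{Rus} with a modular sum of the training points, a device also used by \citet{BB}.

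\section{The scope of the results}\label{sec:scope}

\subsection{Independence versus exchangeability}
The bound \eqref{eq:known} needs only exchangeable data, but our improvement uses independence. To see the difference, take $K=2$, $Y_i=0$ and $\ell<2\alpha<1$. Let each feature consist of an independent variable $A_i\sim\mathrm{Unif}[0,1]$ and a mark, with exactly one of the $n+1$ points marked, uniformly at random. The algorithm predicts $1-(\ell-A)$ when $A\le\ell$ and its training set contains the marked point, and predicts $1-A$ otherwise.

With probability $n/(n+1)$, exactly one of the two models sees the mark. A test point with $A_{n+1}\le\ell$ then has two p-values whose average tends to $\ell/2<\alpha$. The limiting miscoverage is at least $\ell$, which can be arbitrarily close to $2\alpha$.

\subsection{Marginal versus training-conditional coverage}
Let $\alpha_P$ be the miscoverage probability of CV+ conditional on the training data. \citet{BB} show that $\alpha_P\le2\alpha+o(1)$ with high probability when the folds are large. In this stronger sense the factor of two is real.

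\begin{proposition}\label{prop:cond}
Fix an even $K$, $\alpha\in(0,1/2)$ and $c<2$. There are $P$ and a symmetric $\cA$ for which $\liminf_{m\to\infty}\PP\{\alpha_P\ge c\alpha\}>0$.
\end{proposition}

\subsection{Folds versus independent splits}
A related practice is to average the p-values obtained from $K$ independent random splits of one data set. These p-values are conditionally i.i.d.\ given the data, and they obey the same bounds.

\begin{proposition}\label{prop:iid}
Let $\widehat p_1,\dots,\widehat p_K$ be conditionally i.i.d.\ given some $\sigma$-field, with $\PP\{\widehat p_1\le t\}\le t$ for all $t\geq 0$. For any $a\in(0,1/2)$, the largest possible value of $a^{-1}\PP\{K^{-1}\sum_k\widehat p_k\le a\}$ is at most $2-1/(18K^2)$, and equals $2-(1+o(1))\sqrt{(\log K)/K}$ as $K\to\infty$.
\end{proposition}

\section{Proofs of main results}\label{sec:proofs}
For the upper bounds we take $(I_1,\dots,I_K)$ to be a uniformly random partition into folds of size $m$, independent of the data. This does not change the coverage probability. Let $U\sim\mathrm{Unif}[0,1]$ be independent of everything else, and define
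\[
W_k=\sum_{i\in I_k}\one\{i\succ_{T_k}n+1\},\qquad \widehat p_k=\frac{W_k+U}{m+1},\qquad p_k=p(T_k).
\]
Given the partition, $(Z_i)_{i\in T_k}$ and $Z_{n+1}$, the count $W_k$ is $\Bin(m,p_k)$. Unconditionally it is uniform on $\{0,\dots,m\}$, so $\widehat p_k$ is uniform on $[0,1]$. Also
\begin{equation}\label{eq:mse}
\EE[(\widehat p_k-p_k)^2\mid p_k]\le\frac{mp_k+1}{(m+1)^2}.
\end{equation}
If $Y_{n+1}\notin\Ccc(X_{n+1})$, then $\sum_kW_k\le\alpha(n+1)-1$, and hence
\begin{equation}\label{eq:avg}
\frac1K\sum_{k=1}^K\widehat p_k\le\frac{\alpha(n+1)-1+K}{n+K}=a .
\end{equation}
Below, a bar denotes an average over $k\in[K]$, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{Proof of Theorem~\ref{thm:all} (any number of folds)}

\subsubsection{Step 1: the slack in the factor of two}
Define
\[
h_k=(2-\widehat p_k/a)_+,\qquad \nu_k=\one\{h_k>0\},\qquad \psi_k=\psi(\widehat p_k)=h_k-\nu_k,\qquad F=\one\{\bar h\ge1\}.
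\]
We have $\EE h_k=\EE\nu_k=2a$ and $0\le\bar h-F\le1$. Define the \emph{slack} $\delta=\EE[\bar h-F]/a$. Since \eqref{eq:avg} implies $F=1$,
\begin{equation}\label{eq:slack}
\PP\{Y_{n+1}\notin\Ccc(X_{n+1})\}\le\EE F=(2-\delta)a .
\end{equation}
It remains to bound $\delta$ from below. We first show that small slack pins the average $\bar\psi$ near zero.

\begin{lemma}\label{lem:pin}
We have $\EE|\nu_1-F|\le\sqrt{8\delta}\,a$ and $\|\bar\psi\|^2\le\sqrt{8\delta}\,a$.
\end{lemma}
\begin{proof}
Let $b=\PP\{h_1>0,F=0\}$. Exchangeability of the folds and the bound $\PP\{0<h_1\le t\}\le at$ give
\[
\delta a\ge\EE[\bar h(1-F)]=\EE[h_1(1-F)]\ge\int_0^\infty(b-at)_+\,dt=\frac{b^2}{2a}.
\]
Thus $2b\le\sqrt{8\delta}\,a$. Since $\EE F\le\EE\nu_1$, we have $\EE|\nu_1-F|\le2b$.

Next, $\bar\psi\ge F-\bar\nu\ge-(1-F)\bar\nu$, so the negative part of $\bar\psi$ has mean at most $b$. As $\EE\bar\psi=0$ and $|\bar\psi|\le1$, it follows that $\|\bar\psi\|^2\le\EE|\bar\psi|\le2b$.
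\end{proof}

\subsubsection{Step 2: small slack forces instability}
Put $\widetilde\psi_k=\psi(p_k)$ and $\epsilon=4(am)^{-1/4}$. The next lemma is proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:pop}
If $a\le1/2$ and $am\ge1$, then $\|\psi_k-\widetilde\psi_k\|\le\epsilon\sqrt a$.
\end{lemma}

Any two of the training sets $T_k$ differ by a swap of $m$ points. Therefore
\[
\Big\|\frac1K\sum_k\widetilde\psi_k\Big\|^2=\frac{2a}3\Big(\kappa_m+\frac{1-\kappa_m}K\Big).
\]
The two lemmas and the triangle inequality now yield
\begin{equation}\label{eq:unstable}
\sqrt{\frac23\Big(\kappa_m+\frac{1-\kappa_m}K\Big)}\le(8\delta)^{1/4}+\epsilon .
\end{equation}
Solving for $\delta$ and substituting into \eqref{eq:slack} proves the theorem.

\subsection{Proof of Theorem~\ref{thm:many} (many folds)}
By \eqref{eq:slack}, it suffices to show that $\liminf\delta\sqrt{K/\log K}\ge1$ along any sequence of problems with $K\to\infty$, $am\to\infty$ and $a\le1/2$. We may discard the terms with $\delta>\sqrt{(\log K)/K}$, and so assume that $\delta\to0$. Then $\epsilon\to0$, $m\to\infty$, and \eqref{eq:unstable} gives $\kappa_m\to0$. We write $\xi\approx\xi'$ to mean $\|\xi-\xi'\|=o(\sqrt a)$ along the sequence.

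Let $\cD$ be the $\sigma$-field generated by $Z_1,\dots,Z_{n+1}$ and $U$. Because $\cA$ is symmetric, given $\cD$ we can write $h_k=f(I_k)$ for a single function $f$ on the $m$-subsets of $[n]$.

The pair $(I_1,I_2)$ is a uniformly random ordered edge of the Kneser graph, whose normalized eigenvalues are $(-1)^i\binom{n-m-i}{m-i}/\binom{n-m}{m}$ for $0\le i\le m$ \citep{Lov}. The case $i=0$ corresponds to the constant functions, and the other eigenvalues have absolute value at most $m/(n-m)=1/(K-1)$. Hence
\begin{equation}\label{eq:kneser}
\Var(K\bar h\mid\cD)\le2K\Var(h_1\mid\cD)\le2K .
\end{equation}

\subsubsection{Step 1: define an oracle}
Let $G=\lfloor K/2\rfloor$, and let $\cU$ be generated by $\cD$ and the unions $I_{2g-1}\cup I_{2g}$ for $g\in[G]$. The oracle for fold $k$ is $\EE[h_k\mid\cU]$. For $k\le 2G$ it averages over all ways of splitting the corresponding union into two folds. This is the analogue of the subset-averaged oracle that \citet{LB} use for swap-stability.

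Two independent splits of a union differ in about $m/2$ points, so we need instability at a smaller block size than $m$. The next lemma, proved in Appendix~\ref{app:lemmas}, provides it.

\begin{lemma}\label{lem:swap}
If $K\ge3$ and $m/4\le j\le m$, then $\kappa_j\le\kappa_m^{1/16}+e^{-m/16}$.
\end{lemma}

Let $I,I'$ be independent uniform $m$-subsets of $I_1\cup I_2$. The count $|I\setminus I'|$ is hypergeometric with mean $m/2$. By the inequality of \citet{Hoe63}, it is below $m/4$ with probability at most $e^{-m/8}$. Consequently, for $k=1,2$,
\[
\big\|\EE[\widetilde\psi_k\mid\cU]\big\|^2=\frac{2a}3\,\EE\big[\kappa_{|I\setminus I'|}\big]\le\frac{2a}3\big(\kappa_m^{1/16}+2e^{-m/16}\big)=o(a).
\]
With Lemma~\ref{lem:pop}, this gives
\begin{equation}\label{eq:oracle}
\EE[\psi_k\mid\cU]\approx0,\qquad k=1,2.
\end{equation}

\subsubsection{Step 2: the distance between the method and the oracle}
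Define
\[
\mu=\EE[\bar h\mid\cD],\qquad J=\one\{\mu\ge1/2\},\qquad v=\frac1K\,\EE\big[\Var(K\bar h\mid\cU)\mid\cD\big].
\]
Markov's inequality gives $\EE J\le4a$. The goal of this step is the bound
\begin{equation}\label{eq:v}
\EE[J\sqrt v\,]\ge(1-o(1))\,a .
\end{equation}

We have $\|\bar h-F\|^2\le\delta a$. By \eqref{eq:kneser}, we also have $\|\bar h-\mu\|^2\le2\EE[h_1^2]/K\le8a/K$. Thus $F\approx\mu$, and since $|F-J|\le2|F-\mu|$, it follows that $F\approx J$. Lemma~\ref{lem:pin} then gives $\nu_k\approx J$, that is, $h_k\approx J+\psi_k$ for $k=1,2$. As $J$ is $\cU$-measurable, \eqref{eq:oracle} implies
\[
\Delta:=h_1+h_2-\EE[h_1+h_2\mid\cU]=\psi_1+\psi_2+\xi,\qquad\text{with }\|\xi\|=o(\sqrt a).
\]

Given $\cU$, the splits of the $G$ unions are independent. Hence the sums $h_{2g-1}+h_{2g}$ are conditionally independent. When $K$ is odd, the leftover term $h_K$ is $\cU$-measurable. It follows that $v=(G/K)\,\EE[\Delta^2\mid\cD]$.

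Expanding $\EE[\bar\psi^2\mid\cD]\ge0$ shows that $\EE[\psi_1\psi_2\mid\cD]\ge-\EE[\psi_1^2\mid\cD]/(K-1)$. The conditional Minkowski and Jensen inequalities therefore give
\[
\sqrt{\frac KG\,v}\ \ge\ \sqrt{\frac{2(K-2)}{K-1}}\ \EE\big[|\psi_1|\mid\cD\big]-\sqrt{\EE[\xi^2\mid\cD]} .
\]
Multiply by $J$ and take expectations. The last term contributes at most $\sqrt{\EE J}\,\|\xi\|=o(a)$. For the first, $|\psi_1|\le\nu_1$ implies
\[
\EE[J|\psi_1|]\ge a-\EE[(1-J)\nu_1]\ge a-\|J-\nu_1\|^2=a-o(a).
\]
Since $G/K\to1/2$, this proves \eqref{eq:v}.

\subsubsection{Step 3: fluctuations create slack}
\begin{lemma}\label{lem:anti}
For every $\eta\in(0,1)$ there is $K_\eta$ such that the following holds for $K\ge K_\eta$. Let $S=S_0+\sum_{g=1}^GS_g$ with $G\le K/2$. Suppose that $S_0\ge0$ is measurable with respect to a $\sigma$-field $\cU$, that $S_1,\dots,S_G\in[0,4]$ are conditionally independent given $\cU$, and that $\Var(S)\le2K$. Put $\mu=\EE S/K$ and $v=\EE[\Var(S\mid\cU)]/K$. If $\mu\ge1/2$ and $v\ge\eta$, then
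\[
\EE\big[S/K-\one\{S\ge K\}\big]\ge(1-\eta)\sqrt{\frac{v\log K}K}.
\]
\end{lemma}
\begin{proof}
Call the right side $t$. The left side is at least $\mu-1$, so we may assume that $\mu<1+t$.

Let $M=\EE[S\mid\cU]$ and $V=\Var(S\mid\cU)$. Since $V\le2K$ and $\EE V=Kv$, we have $v\le2$ and
\[
\PP\{V\ge(1-\eta)Kv\}\ge\eta v/2\ge\eta^2/2 .
\]
Since $\Var(M)\le2K$, Chebyshev's inequality gives $\PP\{M>K\mu+3\sqrt K/\eta\}\le\eta^2/4$. Thus, with probability at least $\eta^2/4$, both $V\ge(1-\eta)Kv$ and $M<K+Kt+3\sqrt K/\eta$ hold. On this event, $S<K$ whenever
\[
\frac{S-M}{\sqrt V}\le-x,\qquad\text{where}\quad x=\sqrt{(1-\eta)\log K}+\frac{3}{\eta\sqrt{(1-\eta)\eta}} .
\]

We use the Berry--Esseen theorem \citep[Chapter XVI]{Fel}. For independent centered variables $\xi_g$ with total variance $V$, it states that the distribution function of $\sum_g\xi_g/\sqrt V$ differs from the standard normal distribution function $\Phi$ by at most $6V^{-3/2}\sum_g\EE|\xi_g|^3$. Our centered summands are bounded by $4$. So, on the event above,
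\[
\PP\{S<K\mid\cU\}\ge\Phi(-x)-\frac{24}{\sqrt{(1-\eta)\eta K}} .
\]
For fixed $\eta$ we have $\Phi(-x)=K^{-(1-\eta)/2+o(1)}$, so the right side exceeds $K^{-1/2+\eta/4}$ for large $K$.

Finally, $\mu\ge1/2$ and Chebyshev's inequality give $\PP\{S<K/4\}\le32/K$. The variable $S/K-\one\{S\ge K\}$ is nonnegative, so its mean is at least
\[
\frac14\,\PP\{K/4\le S<K\}\ge\frac14\Big(\frac{\eta^2}4K^{-1/2+\eta/4}-\frac{32}K\Big).
\]
For large $K$, depending only on $\eta$, this exceeds $\sqrt{2(\log K)/K}\ge t$.
\end{proof}

\subsubsection{Combining the steps}
Fix $\eta\in(0,1)$. Apply Lemma~\ref{lem:anti} conditionally on $\cD$, with $S=K\bar h$ and $S_g=h_{2g-1}+h_{2g}$. Its variance hypothesis is \eqref{eq:kneser}. Using $\bar h-F\ge0$ outside the event $\{J=1,v\ge\eta\}$, and then \eqref{eq:v}, we obtain
\[
\delta a\ge(1-\eta)\sqrt{\frac{\log K}K}\ \EE\big[J\sqrt v\,\one\{v\ge\eta\}\big]\ge(1-\eta)\sqrt{\frac{\log K}K}\,\big(1-o(1)-4\sqrt\eta\big)\,a .
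\]
As $\eta$ is arbitrary, $\liminf\delta\sqrt{K/\log K}\ge1$. This proves the theorem.

\subsection{Proof of Theorem~\ref{thm:two} (two folds)}
The two training sets are disjoint, so $p_1$ and $p_2$ are conditionally i.i.d.\ given $Z_{n+1}$. Fix $u>0$, and put
\[
x=\PP\{p_1\le u\mid Z_{n+1}\},\qquad y=\PP\{u<p_1\le2u\mid Z_{n+1}\}.
\]
If $\bar p\le u$, then both p-values are at most $2u$ and one is at most $u$. Therefore
\[
\PP\{\bar p\le u\mid Z_{n+1}\}\le x^2+2xy\le\tfrac54x+\tfrac14y .
\]
When $x+y=1$, the last inequality is equivalent to $(y-1/2)^2\ge0$, and the case $x+y<1$ follows by scaling. Taking expectations gives $\PP\{\bar p\le u\}\le3u/2$.

By \eqref{eq:mse}, the averages of the $\widehat p_k$ and of the $p_k$ differ by at most $m^{-1/2}$ in $L^2$. So, for any $t>0$, the event \eqref{eq:avg} has probability at most $\frac32(a+t)+1/(mt^2)$. Take $t=m^{-1/3}$.

\subsection{Proof of Theorem~\ref{thm:lower} (worst-case examples)}\label{sec:construction}
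Here the folds are fixed. Let $Y=0$, and let $X=(A,B,\Theta)$ be uniform on $[0,1]^3$. Put $\ell=\alpha/(1-q)<1$, and call $X$ \emph{active} if $A\le\ell$. For a training set $T$, let $H_T=\sum_{i\in T}\Theta_i\bmod1$, and define
\[
\pi_T(X)=\begin{cases}
\alpha+(\ell-\alpha)B,&\text{if $X$ is active and }(\Theta+H_T\bmod1)<q,\\
\alpha-\alpha B,&\text{if $X$ is active and }(\Theta+H_T\bmod1)\ge q,\\
A,&\text{if $X$ is not active.}
\end{cases}
\]
The algorithm returns $\widehat\mu_T=1-\pi_T$, which is symmetric in the training points. For a fresh $X$, the three cases have probabilities $\ell-\alpha$, $\alpha$ and $1-\ell$. Hence $\pi_T(X)$ is uniform on $[0,1]$ for every value of $H_T$, and $p_k=\pi_{T_k}(X_{n+1})$.

The sums of the $\Theta_i$ over the $K$ folds are independent and uniform modulo $1$. The vector $(H_{T_1},\dots,H_{T_K})$ is their image under the all-ones matrix minus the identity. This integer matrix has determinant $\pm(K-1)\ne0$, so it preserves the uniform distribution on the torus. Thus the $H_{T_k}$ are also independent and uniform.

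For an active test point, let $L$ count the folds in which the first case occurs. Then $L\sim\Bin(K,q)$ given $X_{n+1}$, and
\begin{equation}\label{eq:pbar}
\bar p=\alpha-\alpha B_{n+1}\Big(1-\frac{L}{K(1-q)}\Big).
\end{equation}
Consequently,
\[
\PP\{X_{n+1}\text{ is active},\ \bar p<\alpha\}=\ell\cdot\PP\{\Bin(K,q)<K(1-q)\}.
\]

Let $W$ count the indices $i\in[n]$ with $\widehat\mu_{T_{k(i)}}(X_{n+1})-R_i\le0$. If $W<\lfloor\alpha(n+1)\rfloor$, then the lower endpoint of $\Ccv(X_{n+1})$ is positive, and $Y_{n+1}=0$ is not covered. Fold $k$ contributes a count to $W$ that is conditionally $\Bin(m,p_k)$, so $W/n-\bar p\to0$ in probability. The law of $\bar p$ does not depend on $m$. It follows that
\begin{equation}\label{eq:limit}
\PP\{\bar p<\alpha,\ Y_{n+1}\in\Ccv(X_{n+1})\}\to0,
\end{equation}
which proves the theorem.

\subsection{Proof of Theorem~\ref{thm:asymp} (the worst-case factor)}
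For fixed $K$ and $\alpha$, we have $a\to\alpha$ and $am\to\infty$ as $m\to\infty$. The upper bounds therefore follow from Theorems~\ref{thm:all}, \ref{thm:many} and~\ref{thm:two}.

For $K=2$, the bound in Theorem~\ref{thm:lower} is $\alpha(1-q^2)/(1-q)=(1+q)\alpha$. Letting $q\uparrow1/2$ gives $c_2(\alpha)\ge3/2$.

For general $K$, take $q=\frac12-s$ with $s=\frac14\sqrt{(\log K)/K}$. Then $1/(1-q)\ge2-4s$, and Hoeffding's inequality gives
\[
\PP\{\Bin(K,q)\ge K(1-q)\}\le e^{-8Ks^2}=K^{-1/2}.
\]
Hence $c_K(\alpha)\ge(2-4s)(1-K^{-1/2})\ge2-\sqrt{(\log K)/K}-2/\sqrt K$.

\section{Discussion}\label{sec:discussion}
The usual analysis of CV+ treats the fold-wise p-values as arbitrarily dependent. We have shown that independent data and a symmetric algorithm rule out the worst dependence. They do so by an amount that is exactly $\alpha/2$ for two folds and asymptotically $\alpha\sqrt{(\log K)/K}$ for many folds.

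Two questions remain. The first concerns small $K$. Our explicit upper bound is far from the lower bounds $c_5\ge1.52$ and $c_{10}\ge1.57$, and the constant $C_\eta$ in Theorem~\ref{thm:many} is not explicit. Except for $K=2$, our results therefore do not yet justify a noticeably less conservative choice of $\alpha$ in practice. The second concerns very small folds. Re-splitting two folds of size one changes nothing, so our argument does not identify the rate at which the jackknife+ approaches $2\alpha$.

\appendix

\section{Proofs of supporting lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:pop} (empirical and population p-values)}
On the event $\{p_k<2a\}$, the bound \eqref{eq:mse} is at most $3a/m$, because $am\ge1$. Chebyshev's inequality gives
\[
\PP\{p_k<2a\le\widehat p_k\}\le\int_0^{2a}\min\Big\{1,\frac{3a/m}{(2a-u)^2}\Big\}\,du\le2\sqrt{3a/m}.
\]
The event $\{\widehat p_k<2a\le p_k\}$ has the same probability, since both variables are uniform. On these two events $|\psi_k-\widetilde\psi_k|\le1$. If both variables are below $2a$, then $|\psi_k-\widetilde\psi_k|=|\widehat p_k-p_k|/a$. If neither is, the difference is zero. Therefore
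\[
\|\psi_k-\widetilde\psi_k\|^2\le4\sqrt{3a/m}+2a\cdot\frac{3a/m}{a^2}\le\frac{13a}{\sqrt{am}}\le\epsilon^2a .
\]

\subsection{Proof of Lemma~\ref{lem:swap} (instability at smaller block sizes)}
Let $N=n-m$, so that $N\ge2m$. Given $Z_{n+1}$, the variable $\psi(p(T))$ is a bounded symmetric function of $N$ i.i.d.\ points. Its Hoeffding decomposition \citep{Hoe48} is a sum of orthogonal terms, one for each subset of $T$. A term depends only on the points in its subset, through a kernel determined by the size of that subset.

Only the subsets of $T\cap T'$ contribute to $\kappa_j$. After averaging over $Z_{n+1}$, we obtain weights $w_d\ge0$ with $\sum_dw_d=1$ such that
\[
\kappa_j=\sum_{d=0}^Nw_d\,r_d(j),\qquad r_d(j)=\frac{\binom{N-j}d}{\binom Nd}=\prod_{i=0}^{j-1}\Big(1-\frac d{N-i}\Big)_+ .
\]
For $j\ge m/4$ we have $r_d(j)\le e^{-dm/(4N)}$. If $d>N/4$, this is at most $e^{-m/16}$. If $d\le N/4$, then
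\[
r_d(m)\ge(1-2d/N)^m\ge e^{-4dm/N},
\]
so $r_d(j)\le r_d(m)^{1/16}$. Summing over $d$ and applying Jensen's inequality to $x\mapsto x^{1/16}$ proves the lemma.

\section{Proofs for Section~\ref{sec:scope}}

\subsection{Proof of Proposition~\ref{prop:cond} (training-conditional coverage)}
Use the example of Section~\ref{sec:construction}, with $q<1/2$ chosen so that $1/(1-q)>c$. Let $\mathcal E$ be the event that every arc of length $q$ on the circle $\mathbb R/\mathbb Z$ contains at most $K/2$ of the points $H_{T_1},\dots,H_{T_K}$. This event occurs whenever half of the points are close to $0$ and the rest are close to $1/2$. Its probability is therefore positive, and it does not depend on $m$.

On $\mathcal E$, every active test point has $L\le K/2<K(1-q)$. By \eqref{eq:pbar}, the probability of $\{\bar p<\alpha\}$ conditional on the training data is then at least $\ell>c\alpha$. By \eqref{eq:limit} and Markov's inequality, the conditional probability that $\bar p<\alpha$ and $Y_{n+1}$ is covered tends to zero in probability. Hence $\liminf_m\PP\{\alpha_P\ge c\alpha\}\ge\PP(\mathcal E)>0$.

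\subsection{Proof of Proposition~\ref{prop:iid} (independent splits)}
Call the conditioning $\sigma$-field $\cD$, and let $Q$ be the marginal distribution function of $\widehat p_1$. Replace each $\widehat p_k$ by $Q(\widehat p_k-)+U_k\,(Q(\widehat p_k)-Q(\widehat p_k-))$, with fresh independent uniform variables $U_k$. The new p-values are no larger than the old ones, are exactly uniform, and remain conditionally i.i.d.

Lemma~\ref{lem:pin} uses only uniform marginals and exchangeability, so it still applies. Conditional independence gives $\|\bar\psi\|^2\ge2a/(3K)$, and hence $\delta\ge1/(18K^2)$.

For the asymptotic upper bound, follow the proof of Theorem~\ref{thm:many}. Take $\cU=\cD$ when $K$ is even, and let $\cU$ be generated by $\cD$ and $\widehat p_K$ when $K$ is odd. Inequality \eqref{eq:kneser} holds by conditional independence. For $k=1,2$ we have $\EE[\psi_k\mid\cU]=\EE[\bar\psi\mid\cD]$, so \eqref{eq:oracle} follows directly from Lemma~\ref{lem:pin}. The remaining steps are unchanged.

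For the lower bound, take the variables $p_1,\dots,p_K$ of Section~\ref{sec:construction} with $\alpha=a$. They are uniform and conditionally i.i.d.\ given $X_{n+1}$. The choice of $q$ made in the proof of Theorem~\ref{thm:asymp} completes the argument.

\end{document}
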